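\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{mydef}{Definition}
\newtheorem{bsp}{Example}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathcal{T}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sv}{\,|\,}
\DeclareMathOperator{\supp}{supp}

\title{A Short Proof of the Swap and Resize Theorem\\ for Staged Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of G\"orgen and Smith that two square-free staged trees are statistically equivalent exactly when they are connected by swaps and resizes. The proof treats edge labels as events and runs by induction on the number of stages in which the two trees differ. It needs only the most basic form of each operator, and every tree it passes through is a staged tree for the same model. Interpolating polynomials play no part, and an example shows that they do not determine the model.
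\end{abstract}

\noindent\textit{MSC:} 62H22, 62R01.\\
\textit{Keywords:} Chain Event Graphs; Maximum Likelihood; Staged Trees; Statistical Equivalence.

\section{Introduction}

\emph{Staged trees}, and the chain event graphs which condense them, are discrete graphical models in which vertices of an event tree are colored to show that they share their transition probabilities~\cite{SA}. They include the discrete Bayesian networks (BNs). One model usually has many tree representations, and these are called \emph{statistically equivalent}. Knowing them helps to avoid redundant model search, to design scores which treat them alike~\cite{HSS}, and to decide which orderings of events can be read causally.

For BNs, Chickering~\cite{Chickering} showed that equivalent graphs are connected by reversals of covered edges. The counterpart for square-free staged trees is due to G\"orgen and Smith~\cite[Theorem~1]{GS}: two such trees are equivalent if and only if two operators, the \emph{swap} and the \emph{resize}, suffice to turn one into the other. Their argument attaches an interpolating polynomial to each tree, matches trees with nested factorizations of this polynomial, and moves between factorizations by the distributive law. Where the polynomials differ, it contracts subtrees of both trees to a common floret. The intermediate trees need not be staged. Later work builds on the theorem~\cite{GBRS,GMN,HSS}, but we are not aware of another proof.

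The proof in Section~\ref{sect:main} rests on two observations. First, if each label is regarded as an event, then a certain signed count of events can be read off the maximum likelihood estimate, and so depends only on the model. Second, at a vertex where swaps fail to make two equivalent trees agree, this count points to one resize which reduces the number of stages in which they differ. Induction does the rest. Besides dispensing with the polynomial machinery, this gives a stronger conclusion: the route never leaves the equivalence class, and the number of resizes is bounded.

Several ingredients have precedents, although we prove everything we use. The signed count is a combinatorial form of the minimal Horn matrix, with which Duarte, Marigliano and Sturmfels~\cite[Corollary~16]{DMS} test equivalence, and it is an analogue of Studen\'y's standard imset~\cite{Studeny}. The lifting operation of Lemma~\ref{lem:lift} appears in~\cite[Section~2.1]{GMN}. The plan of removing one discrepancy at a time is Chickering's. Our contribution is the step which finds the resize.

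Section~\ref{sect:examples} runs the proof on a small pair of trees. It also gives a counterexample to~\cite[Lemma~1]{GS}, the claim that polynomial equivalence implies statistical equivalence, on which the original argument relies. We close with a short discussion.

\section{Staged Trees and Their Models}\label{sect:trees}

An \emph{event tree} is a finite tree, directed away from a root, in which every vertex other than a leaf has at least two children. The edges leaving a vertex form its \emph{floret}. Throughout, the root-to-leaf paths are identified with the atoms of a fixed finite set $\Omega$.

\begin{mydef}[Staged tree]
An event tree with labelled edges is a \emph{staged tree} if the labels within each floret are distinct and the label sets of any two florets are equal or disjoint. We call these label sets \emph{stages}, and say that a vertex is \emph{in} the stage which labels its floret. The tree is \emph{square-free} if no path contains two vertices in the same stage.
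\end{mydef}

The \emph{parameter space} of a staged tree $\T$ consists of all assignments of numbers $\theta_x>0$ to the labels $x$ such that $\sum_{x\in s}\theta_x=1$ for every stage $s$. The probability $p_\theta(\omega)$ of an atom is the product of the $\theta_x$ along its path, and the \emph{model} $\PP_\T$ is the set of all distributions $p_\theta$. Two staged trees are \emph{statistically equivalent} if they have the same model. The names of labels are immaterial.

As in~\cite{GS}, all staged trees from now on are square-free. So a path carries at most one label from each stage, and carries it once.

\begin{lem}\label{lem:order}
Let $x\neq y$ be labels. If every atom carrying $y$ also carries $x$, then $x$ precedes $y$ on each such path. In particular, distinct labels are carried by distinct sets of atoms.
\end{lem}

\begin{proof}
Suppose $y$ precedes $x$ on some path. Follow this path up to the floret containing $x$, take a different edge there, and continue to a leaf. The new path carries $y$ but not $x$, a contradiction. If $x$ and $y$ were carried by the same atoms, each would precede the other.
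\end{proof}

We may therefore \emph{identify each label with the set of atoms which carry it}. A stage $s$ is then a partition of its \emph{support} $\supp s=\bigcup_{x\in s}x$, and stages of different trees can be compared. The atoms passing through a vertex $v$ are those which lie in all labels on the path to $v$, since a path that branches off earlier takes a different label from one of the same stages.

\begin{bsp}\label{bsp:small}
Let $\Omega=\{0,1,2,3,4\}$. Let the root of $\T$ have one edge leading to the leaf $0$ and two edges leading to vertices in a common stage, one with leaves $1,2$ and the other with leaves $3,4$. Written as partitions, the stages of $\T$ are $0\sv12\sv34$ and $13\sv24$. Exchanging the atoms $2$ and $3$ gives a tree $\St$ with stages $0\sv13\sv24$ and $12\sv34$.
\end{bsp}

\section{A Combinatorial Characterization of Equivalence}\label{sect:main}

We recall the two operators of~\cite{GS}, single out their most basic instances, and show that these suffice.

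\subsection{The Swap Operator and the Lifting of Stages}

\begin{mydef}[Swap]\label{def:swap}
Let $v$ be in stage $s$, and let $I\subseteq s$ contain at least two labels. Suppose that the edges at $v$ labelled by $I$ all end in vertices of one stage $t$. These two layers of edges form a \emph{twin}. The \emph{na\"ive swap} replaces the $I$-edges at $v$ by edges labelled by $t$, each followed by a floret labelled by $I$. The subtree formerly reached by $x\in I$ and then $y\in t$ is now reached by $y$ and then $x$. This map is a \emph{swap} if the result is a staged tree. If $I=s$ we call it a \emph{floret swap}.
\end{mydef}

A floret swap changes neither the stages nor the set of labels carried by any atom. So it always yields a square-free staged tree with the same model. It is undone by another floret swap.

\begin{lem}\label{lem:lift}
If every path from $v$ to a leaf carries a label of the stage $t$, then floret swaps within the subtree rooted at $v$ put $v$ in stage $t$.
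\end{lem}

\begin{proof}
Use induction on the height of the subtree. If $v$ is not already in $t$, then each of its children satisfies the hypothesis. Put all the children in $t$, and then swap at $v$.
\end{proof}

\subsection{The Resize Operator and the Main Theorem}

\begin{mydef}[Resize]\label{def:resize}
A \emph{na\"ive resize} contracts a subtree, whose root may have a single edge, to a floret labelled by the products along its paths, or undoes such a contraction. A composition of na\"ive resizes is a \emph{resize} if the result is a staged tree. This includes the requirement that the new labels obey no constraints other than those of their stages, so that they range over the whole parameter space of the new tree.
\end{mydef}

The last sentence spells out what separates a resize from a na\"ive one; see also~\cite[Section~2.1]{GMN}. Without it, any tree could be resized to a single floret with free labels.

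We need only one resize and its inverse. Let $x\in s$, and suppose that the vertices in stage $t$ are exactly the heads of the edges labelled $x$. The \emph{merge} contracts each of these edges, together with the floret after it, to edges labelled $xy$ for $y\in t$. The result is a square-free staged tree. Setting $\theta_{xy}=\theta_x\theta_y$ and keeping the other parameters gives a bijection of parameter spaces, with inverse $\theta_x=\sum_{y\in t}\theta_{xy}$ and $\theta_y=\theta_{xy}/\theta_x$. So a merge is a resize. As an event, $xy$ is just $y$, and the only change to the stages is
\begin{equation}\label{eq:merge}
s,\ t\quad\longmapsto\quad (s\setminus\{x\})\cup t .
\end{equation}
The inverse of a merge is a \emph{split}. We can split any $t\subsetneq s$ with $\#t\ge2$ off a stage $s$: at every vertex in $s$, gather the edges labelled by $t$ behind one new edge. The only change to the stages is
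\begin{equation}\label{eq:split}
s\quad\longmapsto\quad (s\setminus t)\cup\{\supp t\},\ t .
\end{equation}

\begin{lem}\label{lem:sound}
Swaps and resizes preserve the model.
\end{lem}

\begin{proof}
A resize leaves every atomic probability unchanged, and its new labels fill the new parameter space. Floret swaps were treated above. A swap with $I\ne s$ creates florets labelled by $I\subsetneq s$ and by $(s\setminus I)\cup t\supsetneq t$. The result is staged, so no floret labelled by $s$ or by $t$ survives. Hence $v$ was the only vertex in $s$, and the heads of its $I$-edges were the only vertices in $t$. The swap therefore consists of splitting $I$ off $s$, a floret swap at the new vertex, and a merge.
\end{proof}

For a nonempty event $A\subseteq\Omega$, define the signed count
\[
m_\T(A)=\#\{\text{stages $s$ of $\T$ with } A\in s\}-\#\{\text{stages $s$ of $\T$ with } A=\supp s\}.
\]

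\begin{lem}\label{lem:count}
If $\T$ and $\St$ are statistically equivalent, then $m_\T=m_\St$.
\end{lem}

\begin{proof}
Take weights $u_\omega>0$ and write $u(A)=\sum_{\omega\in A}u_\omega$. By Gibbs' inequality, the log-likelihood
\[
\sum_{\omega\in\Omega}u_\omega\log p_\theta(\omega)=\sum_s\sum_{x\in s}u(x)\log\theta_x
\]
attains its maximum exactly at $\theta_x=u(x)/u(\supp s)$, $x\in s$. So it has a unique maximizer in $\PP_\T$, whose value at $\omega$ is $\prod_{A\ni\omega}u(A)^{m_\T(A)}$. Equivalent trees give the same maximizer for all $u$. The linear forms $u(A)$ are pairwise non-proportional, so by unique factorization the exponents agree.
\end{proof}

Given two trees, call a stage \emph{shared} if it is a stage of both, and \emph{private} if it is a stage of only one. Let $d(\T,\St)$ be the total number of private stages.

\begin{thm}\label{thm:main}
Two square-free staged trees $\T$ and $\St$ are statistically equivalent if and only if a finite composition of swaps and resizes maps $\T$ to $\St$. The composition can be chosen to consist of floret swaps and at most $d(\T,\St)$ merges and splits. Every intermediate tree is then a square-free staged tree with the same model.
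\end{thm}

\begin{proof}
The ``if'' part is Lemma~\ref{lem:sound}. For the converse we use induction on $d=d(\T,\St)$. Floret swaps are reversible and do not change $d$, so we may apply them freely to either tree.

Descend both trees together from the root. Suppose a vertex $v$ is reached by the same labels in both. Then the same atoms pass through it, so it is a leaf of both trees or of neither. If it is not a leaf, let $s$ be its stage in $\T$. No label above $v$ belongs to $s$, and each atom through $v$ lies in exactly one member of $s$. Hence:
\begin{quote}
$(*)$ If all members of $s$ are labels of $\St$, then every path in $\St$ from $v$ to a leaf carries exactly one of them.
\end{quote}
If $s$ is shared, use $(*)$ and Lemma~\ref{lem:lift} to put $v$ in stage $s$ in $\St$, and go on to the children of $v$. If this happens at every step, as it must when $d=0$, we have turned $\St$ into $\T$. Otherwise we reach a vertex $v$ whose stage $s$ in $\T$ is private. It now suffices to lower $d$ by floret swaps and one merge or split.

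\medskip
\emph{Case 1: some $x\in s$ is the support of a private stage $t$ of $\T$.} Every path of $\T$ which carries $x$ carries a label of $t$, and by Lemma~\ref{lem:order} that label comes after $x$. So Lemma~\ref{lem:lift} lets us put the head of every $x$-edge in stage $t$. No other vertex is then in $t$, because a path meeting $t$ carries $x$ and meets $t$ only once. Now merge. By~\eqref{eq:merge}, two private stages are replaced by a single stage, so $d$ drops.

\medskip
\emph{Case 2: there is no such $x$.} For each $x\in s$, the private stages of $\T$ contribute $1$ to $m_\T(x)$. Shared stages contribute equally to $m_\T(x)$ and $m_\St(x)$. By Lemma~\ref{lem:count}, the private stages of $\St$ contribute $1$ to $m_\St(x)$, so $x$ is a label of $\St$. Thus $(*)$ applies.

Among the edges of $\St$ below $v$ with a label in $s$, choose a deepest one. Let $w$ be its tail and $t$ the stage of $w$. By $(*)$, the path from $v$ to $w$ carries no label in $s$, so every path from $w$ to a leaf carries one. By the choice of $w$, it does so on its first edge. Hence $t\subseteq s$. As $s$ is private, $t\neq s$, and so $t$ is not a stage of $\T$. Now split $t$ off $s$ in $\T$. By~\eqref{eq:split}, the private stage $s$ disappears, the private stage $t$ becomes shared, and only one other stage is created. Again $d$ drops.
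\end{proof}

\begin{rem}
If a resize may pass through arbitrary trees that are not staged, then the ``only if'' part of the first sentence of the theorem has a two-line proof. Contract all of $\T$ to one floret, whose labels range over $\PP_\T=\PP_\St$, and expand this floret to $\St$. This is the contraction step of~\cite{GS} applied to the whole tree. It gives no way of moving within the class, since the expansion is justified only once $\St$ is known to be equivalent to $\T$. The proof above does not use this latitude, and so covers the strict reading of the theorem as well as the loose one.
\end{rem}

\section{Analyzing Two Pairs of Trees}\label{sect:examples}

We first follow the induction on an equivalent pair, and then look at a pair which the interpolating polynomial fails to separate.

\begin{bsp}[Example~\ref{bsp:small} continued]
All four stages are private, so $d=4$. The descent stops at the root, with $s=0\sv12\sv34$. No member of $s$ is a support, so Case~2 applies and finds $t=12\sv34$ in $\St$. After the split, $\T$ has stages $0\sv1234$, $12\sv34$ and $13\sv24$, and $d=3$. The root label $1234$ is now the support of the private stage $13\sv24$, so Case~1 applies. One floret swap and one merge produce $\St$.
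\end{bsp}

\begin{bsp}\label{bsp:counter}
Let $\Omega=\{0,1\}^4$, and give the atom $(k,i,a,c)$ the monomial $\alpha_k\beta_{ia}\gamma_{kic}$. Reading each sum as a floret, define two trees by
\[
\T:\quad\sum_k\alpha_k\sum_{i,a}\beta_{ia}\sum_c\gamma_{kic},
\qquad\qquad
\St:\quad\sum_k\alpha_k\sum_{i,c}\gamma_{kic}\sum_a\beta_{ia}.
\]
Both have the root stage $\{\alpha_0,\alpha_1\}$. The other stages of $\T$ are the set of all four $\beta_{ia}$ and the four pairs $\{\gamma_{ki0},\gamma_{ki1}\}$. Those of $\St$ are the two sets $\{\gamma_{kic}\}_{i,c}$ and the two pairs $\{\beta_{i0},\beta_{i1}\}$. So both trees are staged and square-free. They assign the same monomial to every atom, which makes them polynomially equivalent in the sense of~\cite[Definition~4]{GS}.

Their models differ. Under $\T$ the margin of $(k,i)$ is $\alpha_k(\beta_{i0}+\beta_{i1})$, so these two coordinates are independent. Under $\St$ it is $\alpha_k(\gamma_{ki0}+\gamma_{ki1})$, which can be any positive distribution. The signed count detects this: $m_\T(\Omega)=-2$ while $m_\St(\Omega)=-1$.
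\end{bsp}

Thus~\cite[Lemma~1]{GS} is false as stated, because equal monomials can come with different sum-to-one conditions. Moreover, four na\"ive swaps, one for each pair $(k,i)$, carry $\T$ to $\St$ in Example~\ref{bsp:counter}. So a chain of na\"ive swaps can change the model even though it ends in a staged tree. The word ``swap'' in the theorem must therefore have the meaning of~\cite[Definition~6]{GS}, which is our Definition~\ref{def:swap}. It cannot be extended to all the composites considered in~\cite[Proposition~2]{GS}.

\section{Discussion}

The proof is constructive: given two equivalent trees, it finds each move by comparing subsets of $\Omega$. It uses equivalence only through the identity $m_\T=m_\St$, which the moves preserve. So this identity is also sufficient for equivalence, and we recover the criterion of~\cite[Corollary~16]{DMS} for square-free trees. The signed count can therefore serve as an index of the equivalence class, which the interpolating polynomial cannot.

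Square-freeness is what allows labels to be treated as events. Without it, one would have to record how often each atom carries a label. We leave open whether the induction extends to that setting.

\end{document}
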